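\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Circulant exploration and bandit convex optimization\\ in nearly linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an algorithm for bandit convex optimization against an oblivious adversary whose regret is $\tilde O(n^{3/2}\sqrt T)$ and which uses $\tilde O(n)$ arithmetic operations per round, where $n$ is the dimension and $T$ the horizon. The best known regret is thus attained, up to logarithms, at the cost of writing down the actions. The algorithm works on every convex body, with polylogarithmically many membership queries per round and no projections or preprocessing. Against adaptive adversaries we obtain the same regret with $\tilde O(n^{1.38})$ operations per round, and with $\tilde O(n^{1+\gamma})$, for any fixed $\gamma>0$, once $T$ exceeds a power of $n$.
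\end{abstract}

\section{Introduction}
Consider a convex body $\cK$ with $B(0,r)\subset\cK\subset B(0,1)\subset\R^n$, given by the number $r$ and a membership oracle. In each of $T$ rounds an adversary picks a convex function $\ell_t:\cK\to[0,1]$, while a player picks $x_t\in\cK$ and sees only $\ell_t(x_t)$. The adversary is \emph{oblivious} if the losses are fixed in advance, and \emph{adaptive} if $\ell_t$ may depend on $x_1,\dots,x_{t-1}$. The regret is
\[
R_T=\sum_{t=1}^T\ell_t(x_t)-\inf_{x\in\cK}\sum_{t=1}^T\ell_t(x).
\]
One-point gradient descent \cite{FKM} needs $O(n)$ operations and a projection per round, and has regret of order $T^{3/4}$ for Lipschitz losses. Bubeck and Eldan \cite{BE} proved, without an algorithm, that $\tilde O(\mathrm{poly}(n)\sqrt T)$ is possible, by adapting the exploration to the shape of a convex function. Such a shape has order $n^2$ parameters, and the algorithms found since then spend at least that many operations per round. Does $\sqrt T$ regret have to cost more than gradient descent? We show that, up to logarithms, it does not.

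We count arithmetic operations on real numbers, including elementary functions and Gaussian or uniform draws. Throughout, $\delta\in(0,1)$ and
\[
L=\lceil C_0\log(2nT/(r\delta))\rceil,
\]
where $C_0$ is a large universal constant. The letter $c$ stands for positive universal constants that do not depend on $C_0$.

\begin{theorem}\label{th:main}
In each of the following settings there is a strategy such that, with probability at least $1-\delta$,
\[
R_T\le c\,n^{3/2}L^4\sqrt T .
\]
It needs no preprocessing, and in every round it uses $O(1+L^2/n)$ membership queries and
\begin{enumerate}
\item[(i)] $O(nL+L^2)$ operations, if the adversary is oblivious;
\item[(ii)] $O(n^{1.38}+nL+L^2)$ operations, if the adversary is adaptive;
\item[(iii)] $O_\gamma(n^{1+\gamma}+nL+L^2)$ operations, if the adversary is adaptive and $T\ge n^{C(\gamma)}$. Here $\gamma>0$ is arbitrary and $C(\gamma)$ depends only on $\gamma$.
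\end{enumerate}
\end{theorem}

The new content of Theorem \ref{th:main} is computational, as the regret rate is known. Polynomial time was first reached in \cite{BLE}, with regret $\tilde O(n^{9.5}\sqrt T)$, and that paper conjectured the exponent $3/2$. After improvements in \cite{Lat,FHLM}, this exponent was obtained by Bakhtiari, Jamieson, Lattimore and Ratliff \cite{BJLR}. They put $\cK$ in a special position and solve two convex programs per round. As reported in \cite{HZ}, a preprint by mt0-svg also obtains this rate and shows that it is optimal, up to logarithms, against adaptive adversaries when $n$ is large and $T\ge n^{10}$. Part (iii) therefore combines minimax regret with almost optimal time. For a fixed noisy loss, a lower bound of $\tilde\Omega(n^{4/3}\sqrt T)$ is proved in \cite{RH}.

The fastest earlier algorithm we know of is due to He and Zhang \cite{HZ}. On the Euclidean ball it uses $O(n^2)$ operations per round against adaptive adversaries, and its regret has fewer logarithms than ours. (Another version of \cite{HZ} addresses general bodies. Our comparisons refer to the version for the ball.) To our knowledge, no subquadratic time per round was known for general convex losses with regret $\tilde O(\mathrm{poly}(n)\sqrt T)$, even on the ball and against an oblivious adversary.

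Our outer loop is the online Newton method with Gaussian exploration of \cite{LG,FHLM,BJLR}, with restarts as in \cite{HL,BLE}. Its scalar restart test, and the localization and concentration arguments used to analyze it, are close to those of \cite{HZ}. It reuses a stale factorization, as lazy Newton methods do \cite{DCJ}. The main new ingredient is the exploration, which rests on two ideas.

First, we explore for $n$ rounds along the cyclic shifts of a single Gaussian vector. Each shift is exactly Gaussian, so the derivative estimates are unbiased. The shifts are strongly dependent, but they form a matrix of norm $\tilde O(\sqrt n)$, and this turns out to replace independence. Sampling from an arbitrary ellipsoid and accumulating a full Hessian then both reduce to Fourier transforms. Circulant and Hadamard directions were used for gradient estimation in \cite{CLMY,CRSTW}.

Second, we never project. When the Gaussian sticks out of $\cK$, the player plays the origin and feeds the Newton method an artificial loss, which is estimated with one membership query and is large enough to pay for the wasted round. Related gauge penalties appear in \cite{Mha,FHLM}.

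Section \ref{sec:main} deduces Theorem \ref{th:main} from a statement about $n$ consecutive rounds, Theorem \ref{th:block}. That statement is proved in Section \ref{sec:block}.

\section{Proof of Theorem \ref{th:main}}\label{sec:main}
We assume $T\ge n^3L^8$, since otherwise always playing $0$ suffices. Put
\[
K=(1-1/T)\cK,\qquad \eps=\delta/T^2,\qquad D=20n^2L^3 .
\]
Since $\ell_t((1-1/T)x)\le\ell_t(x)+1/T$, competing with $K$ instead of $\cK$ costs at most $1$. We cut time into $N=\lfloor T/n\rfloor$ \emph{blocks} of $n$ rounds, and play $0$ in the rounds left over. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\|x\|_P^2=x^\top Px$.

\subsection{The quadratic model of a block}
Probabilities in the next statement are conditional on the history before the block.

\begin{theorem}\label{th:block}
Let $|\mu|\le7$, and let $A$ be an $n\times n$ matrix with singular values in $[r/(200T),2]$. There is a procedure that plays one block in $K$ and returns a vector $\hat g$ and a symmetric matrix $\hat H$. There are also a vector $g$, a matrix $H\succeq0$, a convex function $h:\R^n\to\R$ and a number $\xi$, all random, and an event $\cE$ of probability at least $1-\eps$, with the following properties.
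\begin{enumerate}
\item[(a)] On $\cE$, the norms of $\hat g,g,\hat H,H,\xi$ are at most $D$. The expectations of $(\hat g-g)\one_\cE$, $(\hat H-H)\one_\cE$ and $\xi\one_\cE$ have norm at most $\eps$.
\item[(b)] On $\cE$, for all $|u|\le300$,
\[
\langle g,u\rangle+2u^\top Hu-\eps\le h(u)\le\langle g,u\rangle+8u^\top Hu+\eps .
\]
\item[(c)] On $\cE$, for all $x=\mu+Au\in K$, summing over the block,
\[
\sum_t\bigl(\ell_t(x_t)-\ell_t(x)\bigr)\le-h(u)+\frac{c}{nL}\tr H+\xi+\eps .
\]
\item[(d)] One has $\hat H=\sum_t\omega_t(Z_tZ_t^\top-I)$ with scalars $\omega_t$. The $Z_t$ are the columns of a freshly drawn $n\times n$ matrix $\bZ$, which is circulant if the adversary is oblivious. Given $A\bZ$, computing the actions, $\hat g$ and the $\omega_t$ takes $O(n^2L+nL^2)$ operations and $O(L^2)$ queries before the block, and $O(n)$ operations and one query in each round.
\end{enumerate}
\end{theorem}

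\subsection{A Newton strategy without projections}
Set
\[
\eta=\frac1{n^{3/2}L^4\sqrt T},\qquad \beta=\eta D=\frac{20}L\sqrt{\frac nT},\qquad\text{so that}\qquad N\beta^2\le\frac{400}{L^2}.
\]
We group the blocks into \emph{phases} of $m$ blocks. In settings (i) and (ii) we take $m=n$, so that $m\beta\le20/L$. In setting (iii) we will take $n\le m\le(T/n)^{1/4}$, so that even $m^2\beta\le20/L$.

The strategy keeps a point $\mu$, a matrix $A$, a quadratic function $\hat Q$ and an affine function $\hat\Lambda$. We write $\Phi=\hat Q+\hat\Lambda$, and $x^\top\hat Px$ for the part of $\hat Q$ of degree two. An \emph{epoch} starts from $\mu=0$, $A=I$, $\hat\Lambda=0$ and $\hat Q=Q_0$, where $Q_0(x)=1+|x|^2$. In each block we do the following.
\begin{enumerate}
\item Run the procedure of Theorem \ref{th:block} with $(\mu,A)$. Writing $u(x)=A^{-1}(x-\mu)$, add $\eta\,u^\top\hat Hu$ to $\hat Q$ and $\eta\langle\hat g,u\rangle$ to $\hat\Lambda$.
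\item Replace $\mu$ by $\mu-\frac12AA^\top\nabla\Phi(\mu)$.
\item If $\hat Q(\mu)>31$, start a new epoch. Otherwise, if the block ends a phase, replace $A$ by a matrix with $A^\top\hat PA=I$ (or start a new epoch if there is none).
\end{enumerate}
In setting (iii) the strategy is \emph{lazy}: when evaluating $\nabla\Phi(\mu)$ and $\hat Q(\mu)$, it omits the terms $\eta\,u^\top\hat Hu$ of the current phase. The symbols $\hat Q,\Phi,\hat P$ always include these terms.

\subsection{The regret}
Fix an epoch. Its \emph{state} $b$ consists of $\mu_b,A_b,\hat Q_b,\hat\Lambda_b$, the values after $b$ blocks. If a restart occurs at that moment, we mean the values just before it. Theorem \ref{th:block}, applied at state $a$, provides $\hat g_a,\hat H_a,g_a,H_a,h_a,\xi_a,\cE_a$. With $u_a(x)=A_a^{-1}(x-\mu_a)$, define
\[
Q_b=Q_0+\eta\sum_{a<b}u_a^\top H_au_a,\qquad
\Lambda_b=\eta\sum_{a<b}\langle g_a,u_a\rangle,\qquad
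S_b=2Q_0+\eta\sum_{a<b}h_a(u_a).
\]
Then $1\le Q_0\le Q_1\le\cdots$, and $S_b$ is convex. Let $x^\top P_bx$ be the part of $Q_b$ of degree two, and let $\mathrm{Reg}_b(x)$ be the regret against $x$ over these $b$ blocks.

State $0$ is called \emph{good}. State $b\ge1$ is good if state $b-1$ is good, $\cE_{b-1}$ occurs, and
\begin{equation}\label{eq:good}
|\hat Q_b-Q_b|\le Q_b/4\quad\text{and}\quad|\hat\Lambda_b-\Lambda_b|\le Q_b/4\quad\text{on }\R^n.
\end{equation}
The next lemma shows in particular that this recursive definition makes sense.

\begin{lemma}\label{lem:epoch}
If state $b$ is good, then for all $x\in K$,
\begin{equation}\label{eq:epoch}
\eta\,\mathrm{Reg}_b(x)\le6-\tfrac15\hat Q_b(\mu_b)+\eta\sum_{a<b}\xi_a .
\end{equation}
If a restart occurs at this state, then $\hat Q_b(\mu_b)\ge30$. Otherwise $\hat Q_b(\mu_b)\le32$, the pair $(\mu_b,A_b)$ satisfies the hypotheses of Theorem \ref{th:block}, and
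\begin{equation}\label{eq:u}
|u_b|\le10\sqrt{Q_b}\quad\text{on }\R^n.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $b$, and prove at the same time that
\begin{equation}\label{eq:inv}
|A_b^\top\nabla\Phi_b(\mu_b)|\le\beta,\qquad|\Phi_b(\mu_b)-1|\le4b\beta^2,\qquad\|P_b\|\le(114T/r)^2,
\end{equation}
and that $|u_a(\mu_{a+1})|\le2\beta$ for $a<b$. The case $b=0$ is clear, so let $b\ge1$.

A nonnegative quadratic function $q$ is a squared seminorm of $(x,1)$. Hence, if $x^\top Px$ is its part of degree two,
\begin{equation}\label{eq:tri}
\bigl|\sqrt{q(x)}-\sqrt{q(y)}\bigr|\le\|x-y\|_P\le\sqrt{q(x)}+\sqrt{q(y)} .
\end{equation}
By \eqref{eq:good} this applies to $\hat Q_a$ for all $a\le b$, and $\frac34P_a\preceq\hat P_a\preceq\frac54P_a$.

\medskip\noindent\textbf{Step 1: the Newton step.}
The matrix $A^\top\hat PA$ is reset to $I$ at least every $m$ blocks, and each block changes it by at most $\beta$. It therefore stays within $1/8$ of $I$. In particular this holds for $B=A_{b-1}^\top\hat P_bA_{b-1}$.

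The two terms added in the last block vanish at $\mu_{b-1}$, and so does the gradient of the quadratic one. So $w=A_{b-1}^\top\nabla\Phi_b(\mu_{b-1})$ satisfies $|w|\le\beta+\eta|\hat g_{b-1}|\le2\beta$. The update is $\mu_b=\mu_{b-1}-\frac12A_{b-1}w'$, where $w'=w$ unless the strategy is lazy. In the lazy case at most $m$ terms $2\eta\hat H_au_a(\mu_{b-1})$ are omitted. They share the same matrix $A$, so $|u_a(\mu_{b-1})|\le2m\beta$, and $|w'-w|\le4m^2\beta^2\le\beta/4$. In all cases $|w'|\le9\beta/4$, whence $|u_{b-1}(\mu_b)|\le2\beta$. Moreover,
\begin{align*}
|A_{b-1}^\top\nabla\Phi_b(\mu_b)|&=|w-Bw'|\le\beta/4+|w'|/8\le0.6\beta,\\
|\Phi_b(\mu_b)-\Phi_{b-1}(\mu_{b-1})|&=\bigl|-\tfrac12\langle w,w'\rangle+\tfrac14\|w'\|_B^2\bigr|\le4\beta^2 .
\end{align*}
Replacing $A_{b-1}$ by $A_b$ multiplies the first quantity by at most $\sqrt{8/7}$. This proves the first two bounds in \eqref{eq:inv}. They give $|\langle\nabla\Phi_b(\mu_b),x-\mu_b\rangle|\le\beta^2+\frac12\|x-\mu_b\|_{\hat P_b}^2$, and therefore
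\begin{equation}\label{eq:phi}
\Phi_b(\mu_b)\le2,\qquad\Phi_b(x)\ge\tfrac12\|x-\mu_b\|_{\hat P_b}^2\quad\text{for all }x.
\end{equation}

By \eqref{eq:tri}, $\hat Q_b(\mu_b)\le(\sqrt{32}+3\beta)^2\le33$. So $Q_b(\mu_b)\le44$ and $|\mu_b|\le7$. The terms omitted from a lazy restart test total at most $m\beta(2m\beta)^2\le1$, and $\hat P_b\succ0$. This gives the thresholds $30$ and $32$. If there is no restart, \eqref{eq:tri} yields $|u_b|\le\sqrt{8/7}\,(\sqrt{5Q_b/4}+\sqrt{32})$, which implies \eqref{eq:u}.

\medskip\noindent\textbf{Step 2: a lower bound on $S_b$.}
Let $E=\{x:Q_b(x)\le800\}$, an ellipsoid with $\mu_b$ in its interior. For $x\in E$ and $a<b$, we have $Q_a(x)\le800$, so \eqref{eq:u} gives $|u_a(x)|\le300$. Property (b) then gives $\Lambda_b+2Q_b-1\le S_b\le\Lambda_b+8Q_b+1$ on $E$. By \eqref{eq:good},
\[
\Phi_b+Q_b/2-1\le S_b\le\Phi_b+8Q_b+1\quad\text{on }E.
\]
With \eqref{eq:phi}, we get $S_b(\mu_b)\le355$, and $S_b\ge399$ on $\partial E$. If $x\notin E$, choose $\alpha\in(0,1)$ with $\mu_b+\alpha(x-\mu_b)\in\partial E$. Convexity gives $399\le355(1-\alpha)+\alpha S_b(x)$, so
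\begin{equation}\label{eq:out}
S_b(x)\ge44/\alpha .
\end{equation}
If $x\in E$, then $S_b(x)\ge\frac12\|x-\mu_b\|_{\hat P_b}^2+\frac25\hat Q_b(x)-1$, while \eqref{eq:tri} gives $\hat Q_b(\mu_b)\le2\hat Q_b(x)+2\|x-\mu_b\|_{\hat P_b}^2$. In both cases,
\begin{equation}\label{eq:S}
S_b(x)\ge\tfrac15\hat Q_b(\mu_b)-1 .
\end{equation}

\medskip\noindent\textbf{Step 3: the trace terms.}
For $a<b$ we have $A_a^\top(P_{a+1}-P_a)A_a=\eta H_a$ and $\frac12I\preceq A_a^\top P_aA_a\preceq2I$. So $X=P_a^{-1/2}(P_{a+1}-P_a)P_a^{-1/2}$ satisfies $0\preceq X\preceq I$ and
\[
\eta\tr H_a\le2\tr X\le4\log\det(I+X)=4\log\frac{\det P_{a+1}}{\det P_a}.
\]
By induction $\|P_b\|\le2\|P_{b-1}\|\le2(114T/r)^2$. Thus $\eta\sum_{a<b}\tr H_a\le cn\log(T/r)$. Summing (c), and using that $Q_0\le2$ on $K$ and that $C_0$ is large, we find
\begin{equation}\label{eq:reg}
\eta\,\mathrm{Reg}_b(x)\le5-S_b(x)+\eta\sum_{a<b}\xi_a\qquad(x\in K).
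\end{equation}
Together with \eqref{eq:S}, this proves \eqref{eq:epoch}.

\medskip\noindent\textbf{Step 4: the size of $P_b$.}
Since $\mathrm{Reg}_b\ge-T$ and $\eta|\xi_a|\le1$, inequality \eqref{eq:reg} gives $S_b\le3T$ on $K$. By \eqref{eq:out}, $\mu_b+(x-\mu_b)/T\in E$ for every $x\in K$. By \eqref{eq:tri}, $\|x-\mu_b\|_{P_b}\le2\sqrt{800}\,T\le57T$. As $K\supset B(0,r/2)$, the last bound in \eqref{eq:inv} follows. Finally, $\frac34I\preceq\hat P_b\preceq\frac54(114T/r)^2I$ and $\|A_b^\top\hat P_bA_b-I\|\le1/8$, which places the singular values of $A_b$ in $[r/(200T),2]$.
\end{proof}

We now show that all states are likely to be good. Identify a quadratic function with its symmetric $(n+1)\times(n+1)$ matrix as a form in $(x,1)$. Pointwise inequalities then become inequalities between matrices.

If state $b$ is good and the epoch continues, let $Y_b=\eta\,u_b^\top(\hat H_b-H_b)u_b\,\one_{\cE_b}$. In all other cases let $Y_b=0$. Freeze the sequence $Q_b$ as soon as the epoch ends, a state is not good, or some $\cE_b$ fails. By (a) and \eqref{eq:u}, $|Y_b|\le200\beta Q_b$, and the conditional mean of $Y_b$ is at most $100\eta\eps Q_b$ in absolute value. The means of $Y_0,\dots,Y_{b-1}$ therefore sum to at most $Q_b/8$ in absolute value.

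Apply Lemma \ref{lem:mart} below to the centered variables, with $M_b=Q_b$, $\kappa=400\beta$ and $\alpha=1/8$. It gives $|\sum_{a<b}Y_a|\le Q_b/4$ for all $b$, except with probability $2(n+1)e^{-L^2/c}$. The same argument applies to $\eta\langle\hat g_b-g_b,u_b\rangle\one_{\cE_b}$, because $|u_b|\le10Q_b$. A union bound over at most $T$ epochs and at most $T$ events $\cE$ shows that all states of the game are good with probability at least $1-\delta/8$.

Similarly, by (a) and Azuma's inequality, the sum of $\eta\xi\one_\cE$ over all blocks played from good states is at most $2$, with probability at least $1-\delta/8$.

On these two events, sum \eqref{eq:epoch} over the epochs. The term $6-\hat Q_b(\mu_b)/5$ is nonpositive for an epoch that ends in a restart, and is at most $6$ for the last epoch. Hence, with probability at least $1-\delta/4$,
\[
R_T\le8/\eta+n+1\le10\,n^{3/2}L^4\sqrt T .
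\]
The same proof applies if the game is stopped at a fixed time before $T$.

\subsection{The running time}
We store $A$, the vector $\nu=A^{-1}\mu$, and the coefficients of the polynomials $z\mapsto\hat Q(Az)$ and $z\mapsto\hat\Lambda(Az)$. In these coordinates $u=z-\nu$, and the Newton step is a plain gradient step. Given $\hat g$ and $\hat H$, the update of a block costs $O(n^2)$, and so does a restart. At the end of a phase we compute a Cholesky factorization $A^\top\hat PA=V^\top V$, replace $A$ by $AV^{-1}$, and change variables. This costs $O(n^3)$, which is $O(n^2)$ per block.

By (d), it remains to account for the products $A\bZ$ and $\bZ\,\mathrm{diag}(\omega)\bZ^\top$.

\medskip\noindent\emph{Setting (i).} Multiplying a vector by a circulant matrix is a cyclic convolution, which costs $O(n\log2n)$ by the fast Fourier transform. Each of the two products consists of $n$ convolutions.

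\medskip\noindent\emph{Setting (ii).} Each product costs $O(n^{2.38})$ by \cite{CW}.

\medskip\noindent\emph{Setting (iii).} By a theorem of Lotti and Romani \cite{LR}, for every $\gamma>0$ there is an integer $k\ge2$ such that an $n\times n$ matrix can be multiplied by an $n\times n^k$ matrix in $O_\gamma(n^{k+1+\gamma})$ operations. The same holds for the product of an $n\times n^k$ and an $n^k\times n$ matrix, since the exponent is symmetric in the three dimensions. Take $m=n^{k-1}$ and $C(\gamma)=4k$. We draw all the matrices $\bZ$ of a phase in advance and multiply them by $A$ at once. After a restart $A=I$, so no further product is needed in that phase. The lazy strategy needs $\sum_t\omega_tZ_tZ_t^\top$ only at the end of the phase, where it is a single product. The other coefficients of the postponed terms cost $O(n)$ per round.

\medskip
This proves the time bounds on average. To obtain them in every round, run four independent copies of the strategy, arranged in two pairs. Cut time into stretches of $2m$ blocks. In the first stretch, play $0$ and initialize the copies, at a cost of $2mn\le2n^{3/2}\sqrt T$ in regret. Afterwards the pairs take alternate stretches, and within a stretch the two copies take alternate blocks. Each copy does its work between blocks while its partner plays, and its work between phases while the other pair plays. The remaining regret is at most the sum of the four regrets, and the failure probability is at most $\delta$. This proves Theorem \ref{th:main}.

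\section{A circulant exploration of convex functions}\label{sec:block}
In this section we prove Theorem \ref{th:block}. Let $Z$ denote a standard Gaussian vector, and put
\[
\sigma=\frac1{nL^2},\qquad\lambda=\frac\sigma{300L},\qquad\tau=\frac r{T^2}.
\]
Call a quantity \emph{negligible} if its norm is at most $(T/r)^ce^{-L/c}$. For large $C_0$, each of the negligible quantities below is smaller than $\eps$.

\subsection{The procedure}
Before the block, draw $L$ independent copies of $\mu+\sigma AZ$. Let $\rho$ be the smallest number in $\{1,1+\tau,1+2\tau,\dots\}\cap[1,T/r]$ such that $\rho K$ contains at least $4/5$ of them. If there is none, take the largest number in this set. Bisection finds $\rho$ with $O(L^2)$ queries.

Next draw $\bZ$. Against an oblivious adversary, its columns $Z_t$ are the $n$ cyclic shifts of one standard Gaussian vector. Against an adaptive adversary, they are independent standard Gaussian vectors. There are two kinds of blocks.
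\begin{itemize}
\item If $\rho=1$, the block is \emph{ordinary}. Set $s=\sigma/\sqrt L$ and $\bar y=1$. If $\mu+sAZ_t\in K$, play this point and let $y_t$ be the observed loss. Otherwise play $0$ and let $y_t=0$.
\item If $\rho>1$, the block is \emph{corrective}. Set $s=2\sigma$ and $\bar y=40\sqrt L$. Play $0$ and ignore the feedback. Draw $U_t$ uniformly from $[\frac12,\frac12+\sqrt L]$, and let
\[
y_t=\bar y\,\one\{\mu+\sigma AZ_t/U_t\notin\rho K\}.
\]
\end{itemize}
In both cases $0\le y_t\le\bar y$, and we return
\[
\hat g=\frac1s\sum_ty_tZ_t,\qquad\hat H=\frac\lambda{8s^2}\sum_ty_t(Z_tZ_t^\top-I).
\]
Property (d) is immediate.

\subsection{A convex loss for each kind of block}
The function $p(\rho')=\P(\mu+\sigma AZ\in\rho'K)$ is a distribution function. Say that the preliminary sample is \emph{accurate} if its empirical distribution function is uniformly within $1/20$ of $p$. By the Dvoretzky--Kiefer--Wolfowitz inequality, this fails with probability at most $2e^{-L/200}$. From now on we condition on an accurate sample. At the largest grid point $p\ge0.9$, so the search succeeds. Thus $p(\rho)\ge3/4$, and $p(\rho-\tau)\le0.85$ if $\rho>1$.

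Let $\Omega=\{z:\mu+\sigma Az\in\rho K\}$, and let $\psi(z)=\inf\{\alpha>0:z\in\alpha\Omega\}$ be its gauge.

\begin{lemma}\label{lem:gauge}
The set $\Omega$ contains $B(0,1/2)$, and $\P(\psi(Z)>\sqrt L)\le e^{-L/9}$. If $\rho>1$, then $\P(\psi(Z)>3/4)\ge0.15$.
\end{lemma}

\begin{proof}
If $\Omega$ missed a point of $B(0,1/2)$, it would lie in a half-space of Gaussian measure less than $0.7$. So $\Omega$ contains this ball, and $\psi$ is $2$-Lipschitz. The median of $\psi(Z)$ is at most $1$, and Gaussian concentration gives $\P(\psi(Z)>\sqrt L)\le e^{-(\sqrt L-1)^2/8}\le e^{-L/9}$.

Now let $\rho>1$. Since $T\ge1600/\sigma$,
\[
\rho K\supset\mu+B\bigl(0,\sigma r/(400T)\bigr)\supset\mu+4\tau K .
\]
If $\psi(z)\le3/4$, the point $x=\mu+\sigma Az$ lies in $\frac34\rho K+\frac14\mu$. Hence $x+\tau K\subset\frac34\rho K+\frac14(\mu+4\tau K)\subset\rho K$. Comparing support functions gives $x\in(\rho-\tau)K$. Therefore $\P(\psi(Z)\le3/4)\le p(\rho-\tau)\le0.85$.
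\end{proof}

We attach to each round a convex function $f_t:\R^n\to\R$ and a corrected observation $y_t^\circ$. They are used only in the analysis. Write $F_t(v)=\E_Zf_t(v+sZ)$.

Consider an ordinary block. Since $K+B(0,r/T)\subset\cK$, the loss $\ell_t$ is $(T/r)$-Lipschitz on $K$. Define
\[
f_t(u)=\inf_{x\in K}\Bigl\{\ell_t(x)+\frac Tr|\mu+Au-x|\Bigr\},\qquad
y_t^\circ=y_t+f_t(sZ_t)\one\{\psi(Z_t)>\sqrt L\},
\]
and $\xi=\sum_t(f_t(sZ_t)-F_t(0))$. Then $f_t(u)=\ell_t(\mu+Au)$ whenever $\mu+Au\in K$. Also, $\mu+sAZ_t\in K$ exactly when $\psi(Z_t)\le\sqrt L$.

In a corrective block, define
\[
f_t(u)=20\bigl(\psi(u/\sigma)-1\bigr)_+,\qquad y_t^\circ=y_t+40\bigl(\psi(Z_t)-\tfrac12-\sqrt L\bigr)_+,
\]
and $\xi=0$. Here $f_t(u)=0$ whenever $\mu+Au\in K$. We have $f_t(sZ)=40(\psi(Z)-\frac12)_+$, so Lemma \ref{lem:gauge} gives $F_t(0)\ge40\cdot\frac14\cdot0.15\ge1$. Also $y_t=\bar y\,\one\{\psi(Z_t)>U_t\}$, so averaging $y_t^\circ$ over $U_t$ gives $f_t(sZ_t)$.

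Thus, in both cases:
\begin{itemize}
\item $f_t$ is convex and $(2T/r)$-Lipschitz, and $0\le f_t(sz)\le\bar y$ when $\psi(z)\le\sqrt L$;
\item $y_t^\circ$ has conditional mean $f_t(sZ_t)$ given $f_t$ and $Z_t$;
\item if $\psi(Z_t)\le\sqrt L$ for all $t$, then $y_t^\circ=y_t$ for all $t$, and for every $x=\mu+Au\in K$,
\begin{equation}\label{eq:pay}
\sum_t\bigl(\ell_t(x_t)-\ell_t(x)\bigr)\le\sum_t\bigl(F_t(0)-f_t(u)\bigr)+\xi .
\end{equation}
\end{itemize}
Indeed, \eqref{eq:pay} is an equality in an ordinary block. In a corrective block, each term on the left is at most $1$ and each term on the right is at least $1$.

\subsection{From Gaussian smoothing to Theorem \ref{th:block}}
Define
\[
g=\sum_t\nabla F_t(0),\qquad H=\frac\lambda8\sum_t\nabla^2F_t(0),\qquad h(u)=\sum_t\frac{F_t(\lambda u)-F_t(0)}\lambda .
\]
Up to an additive constant, $h$ is the surrogate loss of \cite{LG,FHLM}. Let $\cE$ be the event that the preliminary sample is accurate, that $\psi(Z_t)\le\sqrt L$ for all $t$, and that $\|\bZ\|\le\sqrt{nL}$.

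The singular values of a circulant matrix are the moduli of the discrete Fourier coefficients of its first column. Here their real and imaginary parts are centered Gaussians of variance at most $n$. So $\P(\|\bZ\|>\sqrt{nL})\le4ne^{-L/4}$. For independent columns, the standard bound $\P(\|\bZ\|>2\sqrt n+\alpha)\le e^{-\alpha^2/2}$ gives the same conclusion. With Lemma \ref{lem:gauge}, the probability that $\cE$ fails is negligible, both unconditionally and given an accurate sample.

\medskip\noindent\textbf{Property (a).}
In both kinds of blocks, $\bar y/s\le20\sqrt L/\sigma$ and $\bar y/s^2\le L/\sigma^2$. On $\cE$, whatever the dependence between the $y_t$ and $\bZ$,
\[
|\hat g|\le\frac{\|\bZ\|\sqrt n\,\bar y}s\le\frac{20nL}\sigma=D,\qquad
\|\hat H\|\le\frac{\lambda\bar y}{8s^2}\bigl(\|\bZ\|^2+n\bigr)\le D .
\]
Differentiating the Gaussian density gives
\begin{equation}\label{eq:stein}
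\nabla F_t(0)=\frac1s\E_Z[f_t(sZ)Z],\qquad\nabla^2F_t(0)=\frac1{s^2}\E_Z[f_t(sZ)(ZZ^\top-I)].
\end{equation}
We have $\E_Zf_t(sZ)^2\le2\bar y^2$, because the region $\{\psi>\sqrt L\}$ makes a negligible contribution. Applying Cauchy--Schwarz in each fixed direction gives $|\nabla F_t(0)|\le2\bar y/s$ and $\|\nabla^2F_t(0)\|\le2\bar y/s^2$. Hence $|g|,\|H\|\le D$. Also $|\xi|\le3n\le D$ on $\cE$.

Let $\hat g^\circ$ and $\hat H^\circ$ be the estimates formed with $y_t^\circ$ in place of $y_t$. Conditionally on $f_t$, the vector $Z_t$ is standard Gaussian. For circulant $\bZ$ this holds because the adversary is oblivious, and for independent columns it holds because $f_t$ is determined before $Z_t$ is used. By \eqref{eq:stein} and linearity of expectation, $\hat g^\circ-g$, $\hat H^\circ-H$ and $\xi$ have mean zero. Their second moments are at most $(T/r)^c$. By Cauchy--Schwarz, restricting them to $\cE$ changes their means by a negligible amount. Since $\hat g^\circ=\hat g$ and $\hat H^\circ=\hat H$ on $\cE$, this proves (a).

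\medskip\noindent\textbf{Property (b).}
Apply Lemma \ref{lem:smooth}(i) below to $z\mapsto f_t(sz)$. If $|v|\le300\lambda$, then $|v|/s\le1/\sqrt L$. So, up to negligible multiples of $I$,
\[
\tfrac12\nabla^2F_t(0)\preceq\nabla^2F_t(v)\preceq2\nabla^2F_t(0).
\]
Taylor's formula for $F_t(\lambda u)$, summed over $t$, gives (b).

\medskip\noindent\textbf{Property (c).}
Lemma \ref{lem:smooth}(ii), applied to the same functions, gives up to a negligible error
\[
\sum_t\bigl(F_t(0)-f_t(u)\bigr)\le-h(u)+4s^2\sum_t\tr\nabla^2F_t(0)=-h(u)+\frac{32s^2}\lambda\tr H .
\]
Since $32s^2/\lambda\le128\sigma^2/\lambda=38400/(nL)$, property (c) follows from \eqref{eq:pay}. This proves Theorem \ref{th:block}.

\subsection{Technical lemmas}
The first lemma is a variant of estimates in \cite{FHLM,HZ}. We prove it by the H\"older argument behind Wang's Harnack inequality \cite{Wang}.

\begin{lemma}\label{lem:smooth}
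Let $f:\R^n\to\R$ be convex and $G$-Lipschitz. Put $F(v)=\E f(v+Z)$ and $\kappa=2Ge^{-L/6}$.
\begin{enumerate}
\item[(i)] If $|v-v'|\le1/\sqrt L$, then $\nabla^2F(v')\preceq2\nabla^2F(v)+\kappa I$.
\item[(ii)] If $0<\lambda\le1/(4nL)$, then for all $u\in\R^n$,
\[
\frac{F(\lambda u)-F(0)}\lambda\le f(u)-F(0)+4\tr\nabla^2F(0)+2n\kappa .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_{v,\theta}$ be the density of $v+\theta Z$, and put $F^\theta(v)=\E f(v+\theta Z)$. Fix a unit vector $w$. By convexity, the distributional derivative $\chi=\partial_w^2f$ is a nonnegative measure. For $\theta\ge1$,
\[
\int\varphi_{v,\theta}\,d\chi=\partial_w^2F^\theta(v)=\theta^{-1}\E\bigl[\partial_wf(v+\theta Z)\langle Z,w\rangle\bigr]\le G .
\]
Suppose that $\varphi,\varphi',\varphi''$ are three such densities and that $(\varphi')^L\varphi^{1-L}\le e^{L/2}\varphi''$. H\"older's inequality and the weighted inequality of arithmetic and geometric means give
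\begin{equation}\label{eq:holder}
\int\varphi'\,d\chi\le\Bigl(2\int\varphi\,d\chi\Bigr)^{1-1/L}\bigl(2^{1-L}e^{L/2}G\bigr)^{1/L}\le2\int\varphi\,d\chi+\kappa .
\end{equation}
Part (i) follows from the identity $\varphi_{v',1}^L\,\varphi_{v,1}^{1-L}=e^{L(L-1)|v'-v|^2/2}\,\varphi_{v+L(v'-v),1}$.

For (ii), let $\theta_1=1/(1-\lambda)$ and $1\le\theta\le\theta_1$. Then $L\theta^{-2}+1-L\ge1-2L\lambda\ge1-\frac1{2n}$. With $\theta'=(1-\frac1{2n})^{-1/2}$, this gives
\[
\varphi_{0,\theta}^L\,\varphi_{0,1}^{1-L}\le(\theta')^n\varphi_{0,\theta'}\le\sqrt2\,\varphi_{0,\theta'} .
\]
So \eqref{eq:holder} yields $\nabla^2F^\theta(0)\preceq2\nabla^2F(0)+\kappa I$. By the heat equation, $\frac d{d\theta}F^\theta(0)=\theta\tr\nabla^2F^\theta(0)$. Since $(1-\lambda)(\theta_1-1)=\lambda$ and $\theta_1\le2$, we obtain
\[
(1-\lambda)\bigl(F^{\theta_1}(0)-F(0)\bigr)\le\lambda\bigl(4\tr\nabla^2F(0)+2n\kappa\bigr).
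\]
Finally, convexity gives $F(\lambda u)\le\lambda f(u)+(1-\lambda)F^{\theta_1}(0)$.
\end{proof}

The second lemma adapts the trace exponential method of \cite{AW} to an increasing normalization.

\begin{lemma}\label{lem:mart}
Let $0\prec M_0\preceq M_1\preceq\cdots$ be $d\times d$ matrices adapted to a filtration $(\mathcal F_b)$. Let $Y_b$ be symmetric and $\mathcal F_{b+1}$-measurable, with $\E[Y_b\mid\mathcal F_b]=0$ and $\pm Y_b\preceq\kappa M_b$. Then for $\alpha>0$, with probability at least $1-2d\exp(-\alpha^2/(2N\kappa^2))$,
\[
\pm\sum_{a<b}Y_a\preceq\alpha M_b\quad\text{for all }b\le N.
\]
\end{lemma}

\begin{proof}
Put $X_b=M_b^{-1/2}(\sum_{a<b}Y_a)M_b^{-1/2}$ and $W_b=M_b^{-1/2}Y_bM_b^{-1/2}$, and let $\theta>0$. Since $W_b$ is conditionally centered and $\|W_b\|\le\kappa$, convexity of the exponential gives $\E[e^{\pm\theta W_b}\mid\mathcal F_b]\preceq\cosh(\theta\kappa)I$. By the Golden--Thompson inequality,
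\[
\E\bigl[\tr\cosh(\theta(X_b+W_b))\mid\mathcal F_b\bigr]\le e^{\theta^2\kappa^2/2}\tr\cosh(\theta X_b).
\]
Now $X_{b+1}=V(X_b+W_b)V^\top$ with $V=M_{b+1}^{-1/2}M_b^{1/2}$, and $\|V\|\le1$. This operation increases no singular value, so it does not increase $\tr\cosh$. Hence $e^{-b\theta^2\kappa^2/2}\tr\cosh(\theta X_b)$ is a nonnegative supermartingale starting at $d$. If $\|X_b\|>\alpha$, then $\tr\cosh(\theta X_b)>e^{\theta\alpha}/2$. The maximal inequality with $\theta=\alpha/(N\kappa^2)$ finishes the proof.
\end{proof}

\end{document}
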